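\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
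\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\Li}{L^\infty}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\KK}{KK}

\begin{document}
\title[Morita equivalence and partial Pontryagin duality]{Morita equivalence of quantum groups and partial Pontryagin duality for actions on C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Morita equivalent regular locally compact quantum groups have the same actions on C*-algebras up to equivariant Morita equivalence, and equivalent equivariant Kasparov categories. The equivalence of quantum groups is given by von Neumann algebras, with no continuity assumption. The bicrossed product and the double crossed product of every matching are equivalent in this sense, so the result extends Kitamura's partial Pontryagin duality. We also find the exact range of that duality. It holds if and only if the quantum group being dualized is regular and the other one, which may be non-regular, acts on it continuously.
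\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorems of Takesaki~\cite{Takesaki} and Takai~\cite{Takai}, taking crossed products exchanges the actions of a locally compact abelian group with those of its Pontryagin dual. Baaj and Skandalis~\cite{BS} extended the C*-algebraic theorem to regular quantum groups. Kitamura~\cite{K} showed that it is also possible to dualize only a part of a quantum group. A matching $\sm$ on locally compact quantum groups $G$ and $H$ has a double crossed product $K$ and a bicrossed product $E$ \cite{BV,VV}. The main theorem of \cite{K}, Theorem~4.5, says that crossed products by $G$ and $\wh G$ exchange $K$-C*-algebras and $E$-C*-algebras up to equivariant Morita equivalence. It assumes that $G$ and $H$ are both regular, that $\sm$ restricts to an automorphism of $C^r_0(G)\otimes C^r_0(H)$, and that
\begin{equation}\label{eq:cont}
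[(1\otimes C^r_0(H))\,\sm(C^r_0(G)\otimes1)]=C^r_0(G)\otimes C^r_0(H).
\end{equation}

Two other results of this kind are known. Baaj and Crespo~\cite{BC} treated regular quantum groups which are monoidally equivalent in the sense of De~Commer~\cite{DC}. Arano, Kitamura and Kubota~\cite{AKK} proved that equivariant $KK$-theory is invariant under weak Morita equivalence of rigid C*-tensor categories. This covers categorically Morita equivalent compact quantum groups \cite{NY}, but the method needs a rigid category. Together these results suggest a single theorem for arbitrary Morita equivalences of locally compact quantum groups.

Our first result is such a theorem. We call $F$ and $G$ Morita equivalent if there is an invertible von Neumann algebra with commuting actions of $F$ and $G$ (Definition~\ref{def:morita}). This notion makes sense for all locally compact quantum groups and involves no C*-algebras. We prove that, when $F$ and $G$ are regular, such a von Neumann algebra always contains a weakly dense invertible C*-algebra with continuous actions. It induces a duality between $F$-C*-algebras and $G$-C*-algebras (Theorem~\ref{thm:main}) and, under separability assumptions, an equivalence $\KK^F\simeq\KK^G$ of triangulated categories (Theorem~\ref{thm:KK}). Regularity is also necessary for Theorem~\ref{thm:main} (Remark~\ref{rem:nec}). Every matching gives a Morita equivalence between $K$ and $E$ (Theorem~\ref{thm:KE}).

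Our second result gives the optimal hypotheses for the theorem of \cite{K} itself. For an arbitrary matching on arbitrary locally compact quantum groups, the partial Pontryagin duality holds if and only if $G$ is regular and \eqref{eq:cont} holds (Theorem~\ref{thm:sharp}). In particular, $H$ need not be regular. On the other hand, the duality fails for a matched pair of Lie groups (Example~\ref{eg}). For Morita equivalences between non-regular quantum groups which do not come from matchings, we do not have a corresponding criterion.

The two-sided crossed product used to compose bimodules is an operator algebraic form of the construction of Hausser and Nill~\cite{HN}. The calculus with slices goes back to \cite{BS,BSV,V05}, and slices are also the tool of \cite{BC}. The main new ingredient is Lemma~\ref{lem:key}, which extracts a C*-algebra from the relative position of two type~I subfactors. For matchings, the passage from $K$-actions to $E$-actions on von Neumann algebras is due to Baaj and Vaes \cite[Section~6]{BV}, and the inverse procedure and the representation $X$ of Lemma~\ref{lem:X} are due to Kitamura. We treat both procedures through Landstad duality, which lets us keep track of continuity without regularity of $H$.

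The article is organized as follows. Section~\ref{sec:pre} fixes notation and collects facts on continuity of actions. Section~\ref{sec:morita} introduces Morita equivalence of quantum groups, and Section~\ref{sec:main} proves the first result. Section~\ref{sec:match} deals with matchings and contains the second result. The consequences for Kasparov theory are in Section~\ref{sec:KK}.

\section{Preliminaries}\label{sec:pre}

We write $[\,\cdot\,]$ for the norm closed linear span, $\otimes$ for spatial tensor products (also of closed subspaces), $\vt$ for von Neumann algebraic ones, and $\sigma$ for the flip. We use leg numbering, with legs sometimes counted from $0$. The symbols $\cK_i$ and $\cK_{ij}$ stand for the compact operators on the indicated legs. The \emph{slice space} of $T\subset\cA\vt\cB(\cH)$ over the second leg is
\[
T_0=[(\id\otimes\omega)(T)\mid\omega\in\cB(\cH)_*].
\]
It is characterized by $[\cK_2T\cK_2]=T_0\otimes\cK(\cH)$. We often use that $[Z\cK(\cH)]=\cK(\cH)$ if $Z\subset\cB(\cH)$ acts non-degenerately, for instance if $Z$ is a single unitary.

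\subsection{Locally compact quantum groups}
We follow the conventions of \cite{KV,K}. For a locally compact quantum group $G$, let $W$ be the left regular multiplicative unitary and $J,\wh J$ the modular conjugations. Put $u=J\wh J$, whose square is a scalar. We abbreviate
\[
S=C^r_0(G),\quad \wh S=C^r_0(\wh G),\quad S'=uSu^*,\quad \wh S'=u\wh Su^*,\quad \cK(G)=\cK(L^2(G)),
\]
and add the name of the quantum group as an index when needed. The unitaries $\wh W=W_{21}^*$, $V=u_1W_{21}u_1^*$ and $\wh V=u_1W^*u_1^*$ satisfy
\begin{gather*}
W\in\cM(S\otimes\wh S),\qquad V\in\cM(\wh S'\otimes S),\qquad\wh V\in\cM(S'\otimes\wh S),\\
\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\qquad\wh\Delta(y)=\wh W^*(1\otimes y)\wh W=\wh V(y\otimes1)\wh V^*,\\
(\Delta\otimes\id)(W)=W_{13}W_{23},\qquad(\id\otimes\wh\Delta)(W)=W_{13}W_{12}.
\end{gather*}
The unitary antipode $R(x)=\wh Jx^*\wh J$ preserves $S$.

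The spaces $[S\wh S]$, $[S\wh S']$ and $[S'\wh S]$ are irreducible C*-algebras, and they are conjugate under $J$ and $\wh J$. We say that $G$ is \emph{regular} if they equal $\cK(G)$. This is equivalent to $[\cK_1V\cK_2]=\cK_{12}$, and it passes to $\wh G$ and $G^\op$ \cite{BS,BSV}.

A \emph{representation} of $G$ is a unitary $X\in\Li(G)\vt\cB(\cH)$ with $(\Delta\otimes\id)(X)=X_{13}X_{23}$. We call $Y=X_{21}$ a \emph{right representation}.

\subsection{Actions and continuity}
A \emph{left $G$-algebra} is a von Neumann algebra $\cA$ with a normal unital injective $*$-homomorphism $\alpha\colon\cA\to\Li(G)\vt\cA$ such that $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$. Recall that $\alpha(\cA)$ and $\cB(L^2(G))\otimes1$ generate $\cB(L^2(G))\vt\cA$ \cite[Theorem~2.6]{V01}. A closed subspace $A\subset\cA$ is \emph{continuous} if
\[
[\alpha(A)\cK_1]=\cK(G)\otimes A,
\]
and \emph{weakly continuous} if the slice space of $\alpha(A)$ over the first leg is $A$. Right actions are treated symmetrically.

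The \emph{amplification} of a left action $\alpha$ by a representation $X$, and that of a right action $\gamma$ by a right representation $Y$, are the actions on $\cB(\cH)\vt\cA$ and $\cA\vt\cB(\cH)$ given by
\[
\alpha_X(t)=X_{12}^*\,(\id\otimes\alpha)(t)_{213}\,X_{12},\qquad
\gamma_Y(t)=Y_{23}\,(\gamma\otimes\id)(t)_{132}\,Y_{23}^*.
\]
An amplification of an amplification is again one.

Part (2) of the next lemma is the argument of \cite[Proposition~5.8]{BSV}.

\begin{lem}\label{lem:cont}
Let $A$ be a closed subspace of a left $G$-algebra $(\cA,\alpha)$.
\begin{enumerate}
\item $A$ is continuous if and only if $[\alpha(A)S_1]=S\otimes A$.
\item If $G$ is regular and $A$ is weakly continuous, then $A$ is continuous.
\item If $G$ is regular, every representation $X$ satisfies $[\cK_2X\cK_1]=\cK_{12}=[\cK_1X\cK_2]$ and $[\cK_2XS_1]=S\otimes\cK(\cH)=[S_1X\cK_2]$. Hence $\cK(\cH)\otimes A$ is continuous for $\alpha_X$ whenever $A$ is continuous.
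\end{enumerate}
\end{lem}

\begin{proof}
We use $(\id\otimes\alpha)\alpha(a)=V_{12}\alpha(a)_{13}V_{12}^*$.

(1) Sufficiency follows by multiplying by $\cK_1$. If $A$ is continuous, then, since $V$ is a multiplier of $\cK(G)\otimes S$,
\[
\cK(G)\otimes[\alpha(A)S_1]=[V_{12}\alpha(A)_{13}V_{12}^*\cK_1S_2]=V_{12}(\cK(G)\otimes S\otimes A)=\cK(G)\otimes S\otimes A.
\]

(2) We have
\[
\cK(G)\otimes[\alpha(A)\cK_1]=[\cK_1V_{12}\alpha(A)_{13}V_{12}^*\cK_{12}]=[\cK_1V_{12}\cK_2\,\alpha(A)_{13}\cK_1]=\cK(G)\otimes\cK(G)\otimes A.
\]

(3) Let $G$ act on $\cB(\cH\oplus\bC)$ through $X\oplus1$. The corner $\cB(\cH,\bC)$ is weakly continuous, and the action on it is $\xi^*\mapsto(1\otimes\xi^*)X$. So (2) and (1) give the formulas with $\cK_2$ on the left. For the others, apply this to the representation $X^*$ of $G^\op$ and take adjoints. Finally, $[X_{12}^*\alpha(A)_{13}\cK_2X_{12}\cK_1]=X_{12}^*[\alpha(A)_{13}\cK_{12}]=\cK_{12}\otimes A$.
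\end{proof}

By (1), a continuous C*-subalgebra is a \emph{$G$-C*-algebra} in the usual sense, that is, a C*-algebra with an injective continuous action. Conversely, every $G$-C*-algebra $A$ is a weakly dense continuous subalgebra of a $G$-algebra: represent $A$ faithfully and take $\alpha(A)''$ with the action $\Delta\otimes\id$. Restriction of actions along homomorphisms of quantum groups preserves continuity of C*-algebras \cite{MRW}.

An \emph{$F$-$G$-algebra} has a left $F$-action and a right $G$-action which commute, and similarly for $F$-$G$-C*-algebras. Two algebras with actions are \emph{equivariantly Morita equivalent}, written $\sim$, if they are complementary full corners, given by invariant projections, of a linking algebra with actions of the same kind. For von Neumann algebras, ``full'' means central support $1$; see \cite{DR} for this theory. Using $X\oplus1$, we see that an amplification of $\cA$ is equivalent to $\cA$. If $G$ is regular, the same holds for $\cK(\cH)\otimes A$ and $A$.

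The crossed product $G\ltimes\cA=(\alpha(\cA)\cup\wh S_1)''$ carries the dual right $\wh G$-action $\Ad\wh V$, whose fixed point algebra is $\alpha(\cA)$. We need the following converse.

\begin{thm}[Landstad duality; {\cite[Proposition~1.22]{VV}, \cite[Theorem~6.7]{V05}}]\label{thm:landstad}
Let $(\cB,\theta)$ be a right $\wh G$-algebra and $j\colon\Li(\wh G)\to\cB$ a normal unital equivariant $*$-homomorphism. Put $w=(\id\otimes j)(W)$.
\begin{enumerate}
\item The formula $\alpha(a)=w^*(1\otimes a)w$ defines a left $G$-action on the fixed point algebra $\cA=\cB^\theta$. There is an isomorphism $G\ltimes\cA\cong\cB$ with $\alpha(a)\mapsto a$ and $y\otimes1\mapsto j(y)$.
\item Suppose $G$ is regular and $B\subset\cB$ is a continuous C*-subalgebra with $[j(\wh S)B]=B$. Then $B=[Aj(\wh S)]$ for a continuous C*-subalgebra $A\subset\cA$.
\end{enumerate}
\end{thm}

In (2), $A$ is the slice space of $B\subset\cB(L^2(G))\vt\cA$, and so it is unique.

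\section{Morita equivalence of quantum groups}\label{sec:morita}

\subsection{Two-sided crossed products}

\begin{df}
Let $(M,\gamma)$ be a right $G$-algebra and $(N,\alpha)$ a left $G$-algebra. Put $\alpha^u=\Ad u_1\circ\alpha$ and
\[
M\diamond N=\bigl(\gamma(M)_{12}\cup\wh S'_2\cup\alpha^u(N)_{23}\bigr)''\subset M\vt\cB(L^2(G))\vt N.
\]
For closed subspaces $A\subset M$ and $B\subset N$, put $A\diamond B=[\gamma(A)_{12}\,\wh S'_2\,\alpha^u(B)_{23}]$.
\end{df}

Suppose $A$ and $B$ are continuous C*-subalgebras. Then $\gamma(A)_{12}$ and $\alpha^u(B)_{23}$ commute, and each of them forms a reduced crossed product with $\wh S'_2$. Thus $A\diamond B$ is a C*-algebra. It lies in $\cM(A\otimes\cK(G)\otimes B)$ and depends only on the $G$-C*-algebras $A$ and $B$.

A commuting left action on $M$, or right action on $N$, induces an action on $M\diamond N$ through the outer leg, and continuity is preserved. The operation $\diamond$ is strictly associative, since both bracketings of a triple product are generated by the same operators on five legs. Applying $\diamond$ to linking algebras, we see that it respects equivariant Morita equivalence.

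We regard $\Li(G)$ as a $G$-$G$-algebra via $\Delta$. It is a unit for $\diamond$ up to amplification.

\begin{lem}\label{lem:unit}
The amplified actions are isomorphisms
\[
\alpha_W\colon\cB(L^2(G))\vt N\to\Li(G)\diamond N,\qquad\gamma_{W_{21}}\colon M\vt\cB(L^2(G))\to M\diamond\Li(G).
\]
They are equivariant for the amplified actions on their domains and for any commuting actions on $N$ and $M$. Moreover $\gamma_{W_{21}}(\gamma(m))=\gamma(m)_{12}$. If $G$ is regular, they send $\cK(G)\otimes B$ onto $S\diamond B$ and $A\otimes\cK(G)$ onto $A\diamond S$, for all self-adjoint continuous subspaces $B\subset N$ and $A\subset M$.
\end{lem}

\begin{proof}
Let $x\in S$ and $y\in\wh S'$. From $(\id\otimes\alpha)\alpha(n)_{213}=V_{21}\alpha(n)_{23}V_{21}^*$ and $u_2V_{21}u_2^*=W_{12}$ we get
\[
\alpha_W(x\otimes1)=\Delta(x)_{12},\qquad\alpha_W(y\otimes1)=y_2,\qquad\alpha_W(\alpha^u(n))=\alpha^u(n)_{23}.
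\]
From $(\gamma\otimes\id)\gamma(m)_{132}=W_{32}^*\gamma(m)_{12}W_{32}$ we get, in the same way,
\[
\gamma_{W_{21}}(\gamma(m))=\gamma(m)_{12},\qquad\gamma_{W_{21}}(1\otimes y)=y_2,\qquad\gamma_{W_{21}}(1\otimes uxu^*)=\Delta^u(x)_{23}.
\]
So generators are sent to generators. Equivariance for $G$ is the coassociativity of the amplified actions. The last assertion follows from $[S\wh S']=[\wh S'S']=\cK(G)$.
\end{proof}

\subsection{Invertible bimodules}

\begin{df}\label{def:morita}
A \emph{Morita equivalence} between locally compact quantum groups $F$ and $G$ is a pair $(M,N)$ of an $F$-$G$-algebra and a $G$-$F$-algebra such that $M\diamond N\sim\Li(F)$ as $F$-$F$-algebras and $N\diamond M\sim\Li(G)$ as $G$-$G$-algebras.
\end{df}

By associativity and Lemma~\ref{lem:unit}, this defines an equivalence relation on locally compact quantum groups. We need a normal form for the algebras equivalent to $\Li(G)$. The argument is close to the treatment of bicovariant modules in \cite{V05}.

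\begin{lem}\label{lem:trivial}
A $G$-$G$-algebra equivalent to $\Li(G)$ is isomorphic to $\cB(\cH)\vt\Li(G)$, with the right action $\id\otimes\Delta$ and with an amplification of $\Delta$ as the left action. It is also isomorphic to $\Li(G)\vt\cB(\cH')$, with the left action $\Delta\otimes\id$ and with an amplification of $\Delta$ as the right action.
\end{lem}

\begin{proof}
The second statement is the first one for $G^\op$. Let $\cL$ be a linking algebra, with left action $\phi$, right action $\rho$, and a full invariant projection $q$ such that $q\cL q=\Li(G)$. It suffices to bring $\cL$ into the stated form, because the invariant projection $1-q$ is then a projection in $\cB(\cH)$ commuting with the representation.

Represent $\cL$ on the induced Hilbert space $\cH_0=\cL q\otimes_{\Li(G)}L^2(G)$. Restriction to $q\cH_0=L^2(G)$ identifies $\cL'$ with $\Li(G)'$. For $b\in\cL q$ and $\xi,\eta\in L^2(G)$, put
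\[
X^*(\eta\otimes b\xi)=\phi(b)W^*(\eta\otimes\xi),\qquad Y(b\xi\otimes\eta)=\rho(b)V(\xi\otimes\eta).
\]
These maps are isometric, and they are surjective because $q$ is full. Evaluating on the same vectors shows that $X$ is a representation implementing $\phi$, that $Y$ is a right representation implementing $\rho$, and that $X_{12}$ commutes with $Y_{23}$.

Put $T=Y_{21}$. For $x\in\Li(G)$, let $\pi(x)\in\cL'$ be the element restricting to $uxu^*$. Then
\begin{equation}\label{eq:bicov}
T^*(1\otimes\pi(x))T=(\id\otimes\pi)\Delta(x),\qquad X(1\otimes\pi(x))X^*=(\id\otimes\pi)\sigma\Delta(x).
\end{equation}
Indeed, the left hand sides commute with $1\otimes\cL$, and the identities hold on $L^2(G)\otimes q\cH_0$.

We work on $L^2(G)\otimes L^2(G)\otimes\cH_0$ with legs $0,1,2$. Put $Z=(\pi\otimes\id)(W)$ and $T^u=u_1Tu_1^*$. The first identity of \eqref{eq:bicov} gives $T_{02}^*Z_{21}T_{02}=W_{01}Z_{21}$. Conjugating $V_{10}T_{12}V_{10}^*=T_{12}T_{02}$ by $u_1$ gives $W_{01}T^u_{12}W_{01}^*=T^u_{12}T_{02}$. Hence successive conjugation by $X_{12}$, $Z_{21}$ and $T^u_{12}$ has the effect
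\[
(\pi(x)_2,\,T_{02})\mapsto((\pi\otimes\id)\Delta(x)_{21},\,T_{02})\mapsto(x_1,\,T_{02}W_{01})\mapsto(x_1,\,W_{01}).
\]
The pair $(\id,W)$ is irreducible, so $(\pi,T)$ is a multiple of it. After conjugating by $u$, we may write $\cH_0=\cH\otimes L^2(G)$ with $\pi(x)=1\otimes uxu^*$ and $Y=V_{23}$. Thus $\cL=\cB(\cH)\vt\Li(G)$ and $\rho=\id\otimes\Delta$.

Finally, consider $W_{13}^*X$ on $L^2(G)\otimes\cH\otimes L^2(G)$. It commutes with $\wh S'_3$, and by \eqref{eq:bicov} also with $S'_3$. So $X=W_{13}X^0_{12}$, where $X^0$ is a representation on $\cH$. This means $\phi=\Delta_{X^0}$.
\end{proof}

\section{Duality for Morita equivalent quantum groups}\label{sec:main}

\subsection{From type I subfactors to C*-algebras}

\begin{lem}\label{lem:key}
Let $G$ be regular, $(M,\gamma)$ a right $G$-algebra, and $Y$ a right representation on $\cQ=L^2(G)\otimes\cH$. Let $\cR\subset M\vt\cB(\cQ)$ be a unital type~I subfactor which contains $\gamma(M)\otimes1$ and is fixed pointwise by $\gamma_Y$. Let $P$ be the ideal of compact elements of $\cR$, and $D\subset M$ the slice space of $P$. Then $D$ is a non-degenerate continuous C*-subalgebra of $M$, and
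\[
[P(1\otimes\cK(\cQ))]=D\otimes\cK(\cQ).
\]
\end{lem}

\begin{proof}
The space $D$ is self-adjoint. It contains a bounded net converging strongly to $1$, obtained by slicing an approximate unit of $P$.

We use four legs, namely $M$, $\cQ$, $L^2(G)$ and $\cH$, so that the legs $3$ and $4$ form a second copy of $\cQ$. Since $P$ is fixed by $\gamma_Y$,
\[
\wt P:=(\gamma\otimes\id)(P)_{132}=Y_{23}^*P_{12}Y_{23}.
\]
Slicing over the legs $2$ and $3$ shows that $D$ is weakly continuous. By Lemma~\ref{lem:cont} it is continuous.

As $\gamma(M)\otimes1\subset\cR$, the algebra $\wt P$ is a non-degenerate subalgebra of the type~I factor $\cB(\cQ)_2\vt\cR_{134}$. The compact elements of this factor are $[\cK_2P_{134}]$. Therefore $[\wt P\,\cK_2P_{134}]=[\cK_2P_{134}]$, that is,
\[
[P_{12}Y_{23}\cK_2P_{134}]=[Y_{23}\cK_2P_{134}].
\]
Multiply by $\cK_{34}$ on both sides. We have $[\cK_3Y_{23}\cK_2]=\cK_{23}$ by Lemma~\ref{lem:cont}, and $[\cK_{34}P_{134}\cK_{34}]=[D_1\cK_{34}]$. We obtain
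\begin{equation}\label{eq:PD}
[P(D\otimes\cK(\cQ))]=D\otimes\cK(\cQ).
\end{equation}
Taking slice spaces gives $[DD]=D$, so $D$ is a C*-algebra.

Finally, $\gamma(D)\otimes1$ is a non-degenerate subalgebra of $\cR$, so $P=[P(\gamma(D)\otimes1)]$. By the continuity of $D$ and \eqref{eq:PD},
\[
[P(1\otimes\cK(\cQ))]=[P(\gamma(D)\otimes1)(1\otimes\cK(\cQ))]=[P(D\otimes\cK(\cQ))]=D\otimes\cK(\cQ).\qedhere
\]
\end{proof}

\subsection{Duality result}

\begin{thm}\label{thm:main}
Let $(M,N)$ be a Morita equivalence between regular locally compact quantum groups $F$ and $G$. Then there are weakly dense C*-subalgebras $D\subset M$ and $C\subset N$, each continuous for both actions, such that
\[
D\diamond C\sim C^r_0(F),\qquad C\diamond D\sim C^r_0(G)
\]
as $F$-$F$- and $G$-$G$-C*-algebras. For all left $F$-C*-algebras $A$ and left $G$-C*-algebras $B$, there are natural equivariant Morita equivalences
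\[
D\diamond(C\diamond A)\sim A,\qquad C\diamond(D\diamond B)\sim B.
\]
\end{thm}

\begin{proof}
Write $\phi$ and $\gamma$ for the left and right actions on $M$. By Lemma~\ref{lem:trivial} we have isomorphisms
\[
M\diamond N\cong\cB(\cH_F)\vt\Li(F),\qquad N\diamond M\cong\Li(G)\vt\cB(\cH_G),
\]
where the left action is amplified in the first and the right action in the second. Let $\cE_F\subset M\diamond N$ and $\cE_G\subset N\diamond M$ correspond to $\cK(\cH_F)\otimes S_F$ and $S_G\otimes\cK(\cH_G)$. By Lemma~\ref{lem:cont}, they are continuous for both actions, and $\cE_F\sim S_F$, $\cE_G\sim S_G$.

\emph{Step 1: two descriptions of the triple product.}
Put $\cT=M\diamond N\diamond M$, $\cP=\cH_F\otimes L^2(F)$ and $\cQ=L^2(G)\otimes\cH_G$. The two bracketings and Lemma~\ref{lem:unit} give isomorphisms
\[
\Psi_F\colon\cT\to\cB(\cP)\vt M,\qquad\Psi_G\colon\cT\to M\vt\cB(\cQ).
\]
Under $\Psi_F$, the right action becomes $\id\otimes\gamma$ and the left action becomes an amplification of $\phi$. Under $\Psi_G$, the left action becomes $\phi\otimes\id$ and the right action becomes an amplification of $\gamma$.

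Consider the first copy of $M$ in $\cT$, which consists of the elements $\gamma(m)_{12}$. Its image under $\Psi_G$ is $\gamma(M)\otimes1$. As a subalgebra of $M\diamond N$ it is fixed by the right $F$-action, so it lies in $\cB(\cH_F)\otimes1$. Hence its image under $\Psi_F$ lies in $\cB(\cP)\otimes1$. It follows that $\cR=\Psi_G\Psi_F^{-1}(\cB(\cP)\otimes1)$ satisfies the assumptions of Lemma~\ref{lem:key}.

\emph{Step 2: C*-subalgebras of $M$.}
Put $P=\Psi_F^{-1}(\cK(\cP)\otimes1)$ and $Q=\Psi_G^{-1}(1\otimes\cK(\cQ))$. Let $D\subset M$ and $D'\subset M$ be the slice spaces of $\Psi_G(P)$ and $\Psi_F(Q)$. By Lemma~\ref{lem:key}, $D$ is a $G$-continuous C*-algebra and $\Psi_G([PQ])=D\otimes\cK(\cQ)$. So $[PQ]$ is a C*-algebra and $[PQ]=[QP]=[PQP]$. Thus $\Psi_F([PQ])=\cK(\cP)\otimes D'$, and $D'$ is a non-degenerate C*-algebra too.

By Lemma~\ref{lem:cont}~(3), $P$ is $F$-continuous and $Q$ is $G$-continuous. Slicing, we see that $D$ is $F$-continuous and $D'$ is $G$-continuous. Since $Q$ is fixed by $F$, the argument at the beginning of the proof of Lemma~\ref{lem:key} shows that $D'$ is $F$-continuous. Now Lemma~\ref{lem:unit} gives
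\begin{equation}\label{eq:triple}
\cE_F\diamond D'=[PQ]=D\diamond\cE_G
\end{equation}
inside $M\vt\cB(L^2(G))\vt N\vt\cB(L^2(F))\vt M$.

\emph{Step 3: a C*-subalgebra of $N$.}
Let $A\subset M_1$ and $B\subset N_1$ be non-degenerate self-adjoint subspaces of a right and a left algebra over the same quantum group. If $A$ is continuous, the slice space of $A\diamond B$ over the last two legs is $A$. Indeed,
\[
[\cK_{23}\gamma(A)_{12}\wh S'_2\alpha^u(B)_{23}\cK_{23}]=[\cK_{23}\gamma(A)_{12}\cK_{23}]=A\otimes\cK_{23}.
\]
In the same way, if $B$ is continuous, the slice space over the first two legs is $B$.

Let $C\subset N$ be the slice space of $\cE_G$ over its last two legs, and $C'\subset N$ that of $\cE_F$ over its first two legs. Both are non-degenerate and self-adjoint. Moreover, $C$ is $G$-continuous because $\cE_G$ is, and $C'$ is $F$-continuous because $\cE_F$ is. Slicing \eqref{eq:triple} over the last two legs, and then over the first two legs, we get
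\[
\cE_F=D\diamond C,\qquad C'\diamond D'=\cE_G.
\]
Slicing the first of these equalities over the first two legs gives $C'=C$. It also gives $[\cK_{12}\cE_F]=\cK_{12}\otimes C$, and by taking adjoints $[\cE_F\cK_{12}]=\cK_{12}\otimes C$. Hence
\[
\cK_{12}\otimes[CC]=[\cK_{12}\cE_F\cE_F\cK_{12}]=\cK_{12}\otimes C,
\]
and $C$ is a C*-algebra, continuous for both actions.

\emph{Step 4: conclusion.}
We have $D\diamond C=\cE_F\sim S_F$. By \eqref{eq:triple} and Lemma~\ref{lem:unit}, $D\sim D\diamond\cE_G=\cE_F\diamond D'\sim D'$. Thus $C\diamond D\sim C\diamond D'=\cE_G\sim S_G$.

Since $M\diamond N=\cE_F''\subset D''\vt\cB(L^2(G))\vt C''$, we have $\gamma(M)\subset D''\vt\cB(L^2(G))$. This forces $D''=M$, and similarly $C''=N$. Finally,
\[
D\diamond(C\diamond A)=(D\diamond C)\diamond A\sim S_F\diamond A\cong\cK(F)\otimes A\sim A,
\]
where all linking algebras are functorial in $A$. The same applies to $B$.
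\end{proof}

\begin{rem}\label{rem:nec}
The conclusion of Theorem~\ref{thm:main} implies that $F$ and $G$ are regular. Indeed, taking $A=\bC$ we find that $S_F\diamond\bC$ is Morita equivalent to $\bC$. By the formulas in the proof of Lemma~\ref{lem:unit}, this algebra is isomorphic to $[S_F\wh S'_F]$. An irreducible C*-algebra which is Morita equivalent to $\bC$ is the algebra of compact operators. So $F$ is regular, and likewise $G$.
\end{rem}

\section{Bicrossed products and double crossed products}\label{sec:match}

In this section $G$ and $H$ are arbitrary locally compact quantum groups. The symbols $W,V,\wh V,u,S,\wh S$ refer to $G$. A \emph{matching} is an automorphism $\sm$ of $\Li(G)\vt\Li(H)$ with
\[
(\Delta_G\otimes\id)\sm=\sm_{23}\sm_{13}(\Delta_G\otimes\id),\qquad(\id\otimes\Delta_H)\sm=\sm_{13}\sm_{12}(\id\otimes\Delta_H).
\]
Put $\mu(z)=\sm(1\otimes z)$ and $\nu(x)=\sm(x\otimes1)$. The double crossed product $K$ and the bicrossed product $E$ have
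\[
\Li(K)=\Li(G)\vt\Li(H),\quad\Delta_K=\sigma_{23}\sm_{23}(\sigma\Delta_G\otimes\Delta_H),\qquad\Li(E)=G\ltimes_\mu\Li(H).
\]
Both act on $L^2(G)\otimes L^2(H)$, so each of them occupies two legs. We use the following facts, which hold for every matching.

\begin{thm}[\cite{VV,BV}; see {\cite[Section~3]{K}}]\label{thm:facts}\leavevmode
\begin{enumerate}
\item $\Delta_E\mu=(\mu\otimes\mu)\Delta_H$. For $y\in\Li(\wh G)$ we have $\Delta_E(y\otimes1)=\delta_0(y)_{134}$, where $\delta_0$ is the right $E$-action on $\Li(\wh G)$ determined by $(\id\otimes\delta_0)(W)=W_{02}\,\sm_{23}\sm_{03}(W_{01})$.
\item $W^E=\sm_{12}(W^H_{24})\,\sm_{34}(\wh W_{13})$.
\item There are unitaries $U^l$ and $U$ on $L^2(G)\otimes L^2(H)$ with $\mu(z)=U^l(1\otimes z)U^{l*}$ and $\nu(x)=U(x\otimes1)U^*$. The latter is a multiplier of $\cK(G)\otimes S_H$ and satisfies
\[
(\id\otimes\Delta_H)(U)=U_{13}U_{12},\quad U^*=(J^G\otimes\wh J^H)U(J^G\otimes\wh J^H),\quad\sm_{23}(U_{13}V_{12})=V_{12}U_{13}.
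\]
\item The dual action $r$ of $\wh G$ on $\Li(E)$ comes from a homomorphism $\wh G\to E$. Thus a right $E$-action $\delta$ restricts to a right $\wh G$-action $\theta$, determined by $(\delta\otimes\id)\theta=(\id\otimes r)\delta$.
\end{enumerate}
\end{thm}

We work with right actions of $K$ and $E$. The left actions of \cite{K} correspond to them by passing to opposite algebras \cite[Remark~4.6]{K}. Restriction to $G^\op$ and $H$ identifies a right $K$-action $\kappa$ on $\cA$ with a pair of a left $G$-action $\alpha$ and a right $H$-action $\lambda$ such that
\begin{equation}\label{eq:YD}
(\id\otimes\lambda)\alpha=\sm_{13}(\alpha\otimes\id)\lambda.
\end{equation}
The correspondence is $\kappa=(\sigma\alpha\otimes\id)\lambda$; see \cite[Section~6]{BV} and \cite[Proposition~3.10]{K}. By this formula, a subspace which is continuous for $\alpha$ and $\lambda$ is continuous for $\kappa$. For C*-subalgebras the converse holds as well, by restriction.

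\subsection{Duality procedures for von Neumann algebras}
A \emph{pointed} $E$-algebra is a right $E$-algebra $(\cB,\delta)$ with a normal unital $*$-homomorphism $j\colon\Li(\wh G)\to\cB$ such that $\delta j=(j\otimes\id)\delta_0$. We identify $\cA$ with its copy in $G\ltimes\cA$, and write $j$ for the embedding of $\Li(\wh G)$.

\begin{prop}\label{prop:pointed}
For a right $K$-algebra $(\cA,\alpha,\lambda)$, the crossed product $\bfJ(\cA)=G\ltimes\cA$ is a pointed $E$-algebra with $\delta(a)=(\id\otimes\mu)\lambda(a)$ for $a\in\cA$. Every pointed $E$-algebra $\cB$ is of this form for a unique $K$-action on $\cA=\cB^\theta$.
\end{prop}

\begin{proof}
Put $w=(\id\otimes j)(W)$ and $\wt w=W_{02}\,\sm_{23}\sm_{03}(w_{01})$. Let $\lambda$ be any right $H$-action on $\cA$, and put $\delta=(\id\otimes\mu)\lambda$ on $\cA$. Since $W_{02}^*\mu(z)_{23}W_{02}=\sm_{23}\sm_{03}(z_3)$, we have
\[
\wt w^*\delta(a)_{123}\wt w=\sm_{23}\sm_{03}\bigl((\alpha\otimes\id)\lambda(a)_{013}\bigr),\qquad(\id\otimes\delta)\alpha(a)=\sm_{23}\bigl((\id\otimes\lambda)\alpha(a)_{013}\bigr).
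\]
So \eqref{eq:YD} is equivalent to the covariance of the pair $(\delta,\wt w)$ for $\alpha$.

Assume \eqref{eq:YD}. The action $\id\otimes r$ on $(G\ltimes\cA)\vt\Li(E)$ fixes $\delta(\cA)$ and sends $\wt w$ to $W_{04}\wt w$. By Theorem~\ref{thm:landstad}~(1), $\delta$ extends to a normal embedding of $G\ltimes\cA$ with $(\id\otimes\delta)(w)=\wt w$. It is coassociative on generators by Theorem~\ref{thm:facts}~(1), and its restriction to $\wh G$ is the dual action.

Conversely, let $\cB$ be pointed. Then $j$ is equivariant for $\theta$, so $\cB=G\ltimes\cA$ with $\cA=\cB^\theta$. An element $a$ lies in $\cA$ if and only if $\delta(a)\in\cB\vt\mu(\Li(H))$. In that case write $\delta(a)=(\id\otimes\mu)\lambda(a)$. By $\Delta_E\mu=(\mu\otimes\mu)\Delta_H$, the map $\lambda$ takes values in $\cA\vt\Li(H)$ and is a right $H$-action. The pair $(\delta,\wt w)$ is covariant because $\delta$ is multiplicative, so \eqref{eq:YD} holds.
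\end{proof}

The following unitary is the right-handed form of $X^{\sm}$ in \cite[Lemma~3.11]{K}.

\begin{lem}\label{lem:X}
Put $U^-=u_1U^*u_1^*$ and $X=\sm_{23}(U^-_{13})\wh V_{12}$. Then $X$ is a right representation of $E$ on $L^2(G)$. With the action $\Ad X$ and the inclusion of $\Li(\wh G)$, the algebra $\cB(L^2(G))$ is pointed. The corresponding $K$-algebra is $\Li(G)$, with $\alpha=\Delta_G$ and $\lambda=(R^G\otimes R^H)\nu R^G$.
\end{lem}

\begin{proof}
We have $X=u_1X_0^*u_1^*$ with $X_0=W_{12}\,\sm_{23}(U_{13})$. By Theorem~\ref{thm:facts},
\[
(\id\otimes\Delta_E)(X_0)=W_{14}\,\sm_{45}(U_{15})\,W_{12}\,\sm_{45}(U_{15})^*\cdot\sm_{45}(U_{15})\,\sm_{23}(U_{13})=(X_0)_{145}(X_0)_{123}.
\]
So $X$ is a right representation.

Conjugating $\sm_{03}(U_{13}V_{10})=V_{10}U_{13}$ by $u_1$ gives $\sm_{03}(W_{01})=\sm_{03}(U^-_{13})W_{01}U^{-*}_{13}$. Therefore
\[
X_{123}W_{01}X_{123}^*=\sm_{23}(U^-_{13})W_{02}W_{01}\sm_{23}(U^{-*}_{13})=W_{02}\,\sm_{23}\bigl(\sm_{03}(U^-_{13})W_{01}U^{-*}_{13}\bigr)=(\id\otimes\delta_0)(W).
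\]
Since $(\id\otimes r)(X)=X_{123}\wh V_{14}$, the restricted action is $\Ad\wh V$, with fixed point algebra $\Li(G)$. On it we have $\alpha=\Delta_G$ and $\lambda(x)=U^-(x\otimes1)U^{-*}$. The formula for $\lambda$ follows from $U^-=(\wh J^G\otimes\wh J^H)U(\wh J^G\otimes\wh J^H)$.
\end{proof}

For a right $E$-algebra $(\cB,\delta)$, the amplification $(\cB\vt\cB(L^2(G)),\delta_X)$ is pointed by $y\mapsto1\otimes y$. We define $\wh\bfJ(\cB)$ as the corresponding $K$-algebra. It is the fixed point algebra of $\theta_{\wh V}$, so by biduality \cite[Theorem~2.6]{V01} it is the crossed product
\[
\wh\bfJ(\cB)=\bigl(u_2\theta(\cB)u_2^*\cup S_2\bigr)'',
\]
and $\alpha$ is the dual action on it.

\begin{thm}\label{thm:KE}
For every matching, $\bfJ\wh\bfJ(\cB)\sim\cB$ and $\wh\bfJ\bfJ(\cA)\sim\cA$. The pair $M=\bfJ(\Li(K))$, $N=\wh\bfJ(\Li(E))$ is a Morita equivalence between $K$ and $E$.
\end{thm}

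\begin{proof}
By definition $\bfJ\wh\bfJ(\cB)$ is an amplification of $\cB$. For the other composition, consider
\begin{equation}\label{eq:link}
\cL=\bfJ(\cA)\vt\cB(L^2(G)\oplus\bC),
\end{equation}
with the action amplified by $X\oplus1$. Both of its diagonal corners are pointed, so $\cL$ is pointed diagonally. The $K$-algebra $\cL^\theta$ has the corners $\wh\bfJ\bfJ(\cA)$ and $\cA$. Let $p$ be either corner projection. Then $\cL p$ is the weakly closed span of $\cL^\theta p\,j(\wh S)$. Since $p$ is full in $\cL$, it is full in $\cL^\theta$. Thus $\wh\bfJ\bfJ(\cA)\sim\cA$.

A left action commuting with the given right action is carried along by $\bfJ$ and $\wh\bfJ$, and by the linking algebras above. So $M$ is a $K$-$E$-algebra and $N$ is an $E$-$K$-algebra. Both procedures respect $\sim$, as we see by applying them to linking algebras. Comparing generators and using Lemma~\ref{lem:unit}, we get
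\begin{gather*}
N\diamond M\cong\bfJ(N\diamond\Li(K))\sim\bfJ(N)\sim\Li(E),\\
M\diamond N\cong\wh\bfJ(M\diamond\Li(E))\sim\wh\bfJ(M)\sim\Li(K).\qedhere
\end{gather*}
\end{proof}

\subsection{Continuity}
In this subsection we still assume nothing about $G$, $H$ or $\sm$.

\begin{lem}\label{lem:Shat}
We have $S_E=[\wh S_1\,\mu(S_H)]$, and $\wh S$ is continuous for $\delta_0$.
\end{lem}

\begin{proof}
The identity $(\id\otimes\Delta_H)(U)=U_{13}U_{12}$ gives $W^H_{24}U_{34}=U_{34}W^H_{24}U_{32}^*$. Hence
\[
W^E=U_{34}\,\sm_{12}(W^H_{24}U_{32}^*)\,\wh W_{13}\,U_{34}^*.
\]
We slice over the legs $3$ and $4$. The outer unitaries are absorbed, and the leg $4$ produces $S_H$. Then $U_{32}^*$ is absorbed as a multiplier of $S_H\otimes\cK(G)$. We get $S_E=[\mu(S_H)\wh S_1]$, and we may take adjoints.

Put $Q=[\delta_0(\wh S)\cK_{23}]$. Since $[\Delta_E(\mu(S_H))\cK_{34}]=\mu(S_H)\otimes\cK(E)$, we have
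\[
[Q_{134}\,\mu(S_H)_{12}]=[\Delta_E(S_E)\cK_{34}]=S_E\otimes\cK(E).
\]
Apply $r$ to the legs $1,2$, and then slice over these legs. Since $r$ fixes $\mu(S_H)$, the slice space of $(\wh\Delta\otimes\id)(Q)$ over its first leg is $\wh S\otimes\cK(E)$.

It remains to see that this slice space is $Q$. Place the two legs of $\wh\Delta$ at the positions $1$ and $5$, and $E$ at the positions $3,4$. Then
\[
(\id\otimes\wh\Delta\otimes\id)(\id\otimes\delta_0)(W)=W_{03}\,\sm_{34}\sm_{04}(W_{05})\cdot\sm_{34}\sm_{04}(W_{01}).
\]
We must multiply by $\cK_{34}$ on the right and slice over the legs $0$ and $1$. The last factor is a unitary on the legs $0,1,3,4$, so it is absorbed. What remains is $Q$.
\end{proof}

\begin{prop}\label{prop:Jcont}
Let $\cA$ be a right $K$-algebra and $A\subset\cA$ a closed subspace which is continuous for $\alpha$. Put $B=[Aj(\wh S)]\subset\bfJ(\cA)$. If $A$ is continuous for $\lambda$, then $B$ is continuous for $\delta$. If $B$ is continuous for $\delta$, then $A$ is continuous for $\kappa$.
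\end{prop}

\begin{proof}
By Lemma~\ref{lem:Shat} and $\mu=\Ad U^l(1\otimes\cdot)$,
\[
[\delta(B)\cK_{23}]=[\delta(A)j(\wh S)_1\cK_{23}]=U^l_{23}\,[\lambda(A)_{13}\,j(\wh S)_1\cK_{23}].
\]
Thus $B$ is continuous if and only if
\begin{equation}\label{eq:dagger}
[\lambda(A)(j(\wh S)\otimes\cK(H))]=B\otimes\cK(H).
\end{equation}
This holds if $A$ is continuous for $\lambda$. Conversely, realize $\bfJ(\cA)$ in $\cB(L^2(G))\vt\cA$ and multiply \eqref{eq:dagger} by $\cK(G)$ on the right. We get $[(\alpha\otimes\id)\lambda(A)\,\cK_{13}]=\cK(G)\otimes A\otimes\cK(H)$, which is continuity for $\kappa$.
\end{proof}

\subsection{Duality result}
For a right $K$-C*-algebra $A$ and a right $E$-C*-algebra $B$, the procedures of \cite{K} are the reduced crossed products
\[
\bfJ(A)=[Aj(\wh S)],\qquad\wh\bfJ(B)=[u_2\theta(B)u_2^*\,S_2],
\]
with the restrictions of the actions constructed above.

\begin{thm}\label{thm:sharp}
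Let $\sm$ be a matching on locally compact quantum groups $G$ and $H$. Then $\bfJ(A)$ is an $E$-C*-algebra for every $K$-C*-algebra $A$. The following are equivalent.
\begin{enumerate}
\item $\wh\bfJ(B)$ is a $K$-C*-algebra for every $E$-C*-algebra $B$, and we have $\wh\bfJ\bfJ(A)\sim A$ and $\bfJ\wh\bfJ(B)\sim B$ for all $A$ and $B$.
\item $G$ is regular and $[(1\otimes C^r_0(H))\,\sm(C^r_0(G)\otimes1)]=C^r_0(G)\otimes C^r_0(H)$.
\end{enumerate}
If $G$ and $H$ are regular, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] There is a $K$-C*-algebra $A$ with $\bfJ(A)\sim\bC$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:Jcont}. Consider $S=\wh\bfJ(\bC)$ inside the $K$-algebra $\Li(G)$ of Lemma~\ref{lem:X}. It is always continuous for $\alpha$. By the formula for $\lambda$ and Lemma~\ref{lem:cont}~(1), it is continuous for $K$ if and only if \eqref{eq:cont} holds.

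(1)$\Rightarrow$(2). We have just seen that \eqref{eq:cont} holds. Conjugation by $\wh Wu_2^*$ maps $\wh\bfJ\bfJ(\bC)=[u_2\wh\Delta(\wh S)u_2^*S_2]$ onto $1\otimes[\wh SS']$. This algebra is Morita equivalent to $\bC$, so $G$ is regular as in Remark~\ref{rem:nec}.

(2)$\Rightarrow$(1). By Proposition~\ref{prop:Jcont}, $\cK(G)=[S\wh S]$ is continuous for $\Ad X$. This means
\[
[(\cK(G)\otimes1)X^*(1\otimes\cK(E))]=\cK(G)\otimes\cK(E),
\]
and the same then holds for $X\oplus1$. As in Lemma~\ref{lem:cont}~(3), it follows that $B\otimes\cK(L^2(G)\oplus\bC)$ is an $E$-C*-algebra for every $E$-C*-algebra $B$. Its corner $B\otimes\cK(G)$ equals $[\wh\bfJ(B)\,\wh S_2]$. The dual action on $\wh\bfJ(B)$ is continuous, so $\wh\bfJ(B)$ is a $K$-C*-algebra by Proposition~\ref{prop:Jcont}. Moreover $\bfJ\wh\bfJ(B)=B\otimes\cK(G)\sim B$.

Now take $B=\bfJ(A)$, and let $L_0=B\otimes\cK(L^2(G)\oplus\bC)$ inside the pointed algebra \eqref{eq:link}. By Theorem~\ref{thm:landstad}~(2), $L_0=[Lj(\wh S)]$ for an $\alpha$-continuous C*-algebra $L\subset\cL^\theta$. By Proposition~\ref{prop:Jcont}, $L$ is a $K$-C*-algebra. Since $L$ is the slice space of $L_0$, the corner projections are multipliers of $L$, and the corners are $\wh\bfJ\bfJ(A)$ and $A$. For either corner projection $p$, taking slice spaces in $[L_0pL_0]=L_0$ gives $[LpL]=L$. Thus $\wh\bfJ\bfJ(A)\sim A$.

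Clearly (1) implies (3). Suppose that $G$ and $H$ are regular and that (3) holds. Then $\bfJ(A)=\cK(\cH)$, with the action implemented by a right representation $X'$. The continuity of the linking algebra gives
\[
[(\cK(\cH)\otimes1)X'^*(1\otimes\cK(E))]=\cK(\cH)\otimes\cK(E).
\]
Give $\cB(\cH\oplus L^2(G))$ the action $\Ad(X'\oplus X)$ and the diagonal pointing. By the displayed formula, the corner $\cK(\cH,L^2(G))$ is continuous for $E$. By Lemma~\ref{lem:cont}~(3), the whole algebra of compact operators is continuous for $\wh G$. So it equals $[Lj(\wh S)]$, where $L$ is, as above, a linking algebra between $A$ and $S$.

Let $Z\subset L$ be the corner with $[Zj(\wh S)]=\cK(\cH,L^2(G))$. It is continuous for $K$ by Proposition~\ref{prop:Jcont}. Hence $Z^*$ is weakly continuous. Since $K$ is regular \cite[Proposition~9.3]{BV}, $Z^*$ is continuous. Therefore $S=[ZZ^*]$ is continuous for $K$, and (2) holds.
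\end{proof}

\begin{rem}
If $G$ and $E$ are regular, then $\cK(G)$ is continuous for $\Ad X$ by Lemma~\ref{lem:cont}, and \eqref{eq:cont} follows from Proposition~\ref{prop:Jcont}. By \cite[Section~9]{BV}, $E$ is regular when $G,H$ are regular and $\sm$ restricts to an automorphism of $S_G\otimes S_H$. So the ``continuity in the strict sense'' of \cite{K} is automatic for continuous matchings of regular quantum groups.
\end{rem}

\begin{eg}\label{eg}\leavevmode
\begin{enumerate}
\item Let $G$ be regular, $H$ arbitrary, and $\sm=\Ad Z$ for a bicharacter $Z$, so that $K$ is a generalized quantum double. Lemma~\ref{lem:cont}~(3) gives $[ZS_1Z^*\cK_2]=S\otimes\cK(H)$. By Lemma~\ref{lem:cont}~(1), condition \eqref{eq:cont} holds, and hence so does the duality.
\item If a locally compact group $G$ acts continuously by automorphisms on an arbitrary $H$, then $\nu$ is trivial and the duality holds.
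\item Let $K$ be the affine group of $\bR$, and let $G$ and $H$ be the stabilizers of $0$ and $1$. They form a matched pair \cite{BSV}. Here $G$ is identified with $\bR\setminus\{0\}\subset\bR=K/H$, and $C_0(\bR\setminus\{0\})$ is not invariant under $H$. So \eqref{eq:cont} fails. By Theorem~\ref{thm:sharp}, the $E$-C*-algebra $\bC$ is not equivalent to any $\bfJ(A)$, although $K$ and $E$ are Morita equivalent. Thus no other choice of an inverse procedure restores the duality.
\end{enumerate}
\end{eg}

\section{Consequences for equivariant Kasparov theory}\label{sec:KK}

Let $G$ be regular with $L^2(G)$ separable, and let $\KK^G$ be the Kasparov category of separable left $G$-C*-algebras. We use two facts from \cite[Theorem~4.4, Proposition~4.5]{NV}. The canonical functor to $\KK^G$ is the universal split exact, stable, homotopy invariant functor. The category $\KK^G$ is triangulated by the mapping cone triangles.

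\begin{thm}\label{thm:KK}
Let $(M,N)$ be a Morita equivalence between regular locally compact quantum groups $F$ and $G$. Suppose that $\Li(F)$, $\Li(G)$, $M$ and $N$ have separable preduals. Then $D\diamond-$ and $C\diamond-$ induce mutually quasi-inverse equivalences of triangulated categories $\KK^G\simeq\KK^F$.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, the spaces $\cH_F$ and $\cH_G$ are separable. Hence so are $D$, $D'$, $C$ and all the linking algebras used there.

The assignment $B\mapsto D\diamond B$ is a functor for equivariant $*$-homomorphisms. It preserves injectivity and commutes with tensoring by commutative C*-algebras with trivial action. So it respects homotopies and suspensions. It sends full corner embeddings to full corner embeddings, which are $\KK^F$-equivalences.

Let $p\colon B\to B/I$ have an equivariant $*$-homomorphic section $s$. Then $x-(D\diamond sp)(x)\in D\diamond I$ for all $x\in D\diamond B$, since this holds on spanning elements. So the functor is split exact. The mapping cone of $f\colon A\to B$ is spanned by $C_0((0,1),B)$ and the elements $(a,\,t\mapsto tf(a))$. So the canonical embedding of $D\diamond\operatorname{Cone}(f)$ into $\operatorname{Cone}(D\diamond f)$ is onto.

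By universality, $D\diamond-$ induces a triangulated functor $\KK^G\to\KK^F$. The same applies to $C\diamond-$. By Theorem~\ref{thm:main}, both compositions are connected to the identity by zigzags of natural full corner embeddings. These induce natural isomorphisms on the Kasparov categories.
\end{proof}

Morita equivalence is transitive among all locally compact quantum groups, so regularity is needed only at the two ends of a chain of equivalences.

\begin{cor}
Let $G_0,\dots,G_n$ be locally compact quantum groups with separable $L^2$-spaces. Suppose that each pair $G_{i-1},G_i$ is related by a Morita equivalence with separable preduals, for instance as the double crossed product and the bicrossed product of an arbitrary matching. If $G_0$ and $G_n$ are regular, then $\KK^{G_0}\simeq\KK^{G_n}$ as triangulated categories. \qed
\end{cor}

For $n=1$ and a continuous matching of regular quantum groups, this gives the equivalence $\KK^K\simeq\KK^E$ of \cite[Theorem~6.1]{K}.

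\end{document}
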